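# On the alpha peak of the nonlinear susceptibility in mean field glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the four point susceptibility $\chi_4(t)$ for the equilibrium Langevin dynamics of the spherical $p$-spin model just above the Mode Coupling temperature $T_c$. Uniformly in time, its leading term is $(T\partial_TC)^2/\Delta c$, where $C(t)$ is the correlation function and $\Delta c=2(p-2)/p$. The peak diverges as $(T-T_c)^{-2}$, although the dynamics has no conserved quantity, and we obtain its shape. The divergence arises because the slow part of the energy does not relax on the alpha time scale.

## 1. Introduction

Dynamical heterogeneities in supercooled liquids are commonly quantified by the fluctuations of the overlap between two configurations of the same trajectory. Their reference mean field model is the spherical $p$-spin model with $p\ge3$. It has $N$ spins on the sphere $S\cdot S=N$ and a Gaussian Hamiltonian of covariance $\frac N2(S\cdot S'/N)^p$. For its Langevin dynamics at equilibrium we write $q(t,s)=S_t\cdot S_s/N$, denote by $C(t-s)$ the mean of $q$, and define

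$$\chi_4(t)=\lim_{N\to\infty}N\,{\rm Var}\,q(t,0),\qquad \chi_T(t)=-T\partial_TC(t),\qquad \epsilon=T/T_c-1 .$$

Franz and Parisi [1] showed that the Mode Coupling transition comes with a diverging susceptibility. As a measure of $\chi_4$ they used the response $\chi_{FP}$ of $C(t)$ to a coupling with the initial configuration, and fitted its peak to $\epsilon^{-0.52}$. Biroli and Bouchaud [2] related the divergence to ladder diagrams and corrected this law to $\epsilon^{-1}$.

Berthier et al. [3–5] found that a conserved energy adds to $\chi_4$ a term $\chi_T^2/c_V\sim\epsilon^{-2}$, and suggested that the slow part of the specific heat should replace $c_V$. For the $p$-spin model with Langevin dynamics, where nothing is conserved, they retained the law $\epsilon^{-1}$ [5]. Franz, Parisi, Ricci-Tersenghi and Rizzo [6] then showed that in the beta regime the initial condition acts as a random temperature (see also [7]). Their theory does not apply in the alpha regime, where the peak lies, and there they adopted the law $\epsilon^{-2}$ as an assumption. Gaussian fluctuations have been computed inside the frozen states below $T_c$ [8], and dynamically for $p=2$ [9]. To our knowledge the peak itself has not been derived from the dynamics.

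Here we derive it. As $\epsilon\to0^+$, uniformly in $t\geq0$,

$$\chi_4(t)=\frac{\chi_T(t)^2}{\Delta c}+o(\epsilon^{-2}),\qquad \Delta c=\frac{2(p-2)}p .\tag{1}$$

Let $q_c=(p-2)/(p-1)$ be the plateau value, and define the alpha time $\tau$ by $C(\tau)=q_c/e$. With $x=t/\tau$ and $\gamma=-d\ln\tau/d\ln\epsilon$, we find

$$\epsilon^2\chi_4(t)=\frac{p(p-2)}{2(p-1)^2}\,\gamma^2x^2e^{-2x}+o(1),\tag{2}$$

and we show that $\gamma$ stays between two positive constants. The isoconfigurational part of $\chi_4$, which is the variance at fixed initial condition, is $o(\epsilon^{-2})$.

The mechanism is seen in the energy $h_t=-\beta H(S_t)/N$. Its autocorrelation $c(t)=\lim_N N{\rm Cov}(h_t,h_0)$ starts from the specific heat and satisfies, for every fixed $X$,

$$c(t)\to\Delta c\qquad\text{when }\epsilon\to0,\ t\to\infty,\ t\le X\tau .\tag{3}$$

The energy thus stays on its plateau while the spins decorrelate.

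The limit $N\to\infty$ is taken first, by the usual saddle point evaluation of the Martin–Siggia–Rose integral. This step is made at the customary level of rigor of dynamical mean field theory. The limit $\epsilon\to0$ is then controlled by inequalities, with no scaling hypothesis.

## 2. How to sum the ladders

We measure time in units of $1/T$ and put $k=p-1$, $v=p\beta^2/2$. The correlation and the response $R=-\dot C$ obey [10]

$$C=R+m*R,\qquad m=vC^k,\qquad C(0)=1,\tag{4}$$

where $*$ is the convolution on $[0,t]$. We also write $M=kvC^{k-1}$. At the transition $v_cq_c^k=k-1$ and $1-q_c=1/k$.

We use the following theorem of Götze and Sjögren [11]: for $T>T_c$, $C$ is a positive superposition of decaying exponentials, and the infimum $\lambda$ of the rates is positive. Consequently $C,R,m,M$ are decreasing and log-convex, and $R(t+s)\ge e^{-(1+v)s}R(t)$.

Throughout, $\epsilon$ is small, and the constants in $\lesssim$ and $\asymp$ depend only on $p$ and $X$.

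**The slowest mode.** The Laplace transform of $R$ is $1/(1+z+z\hat m(z))$. In $m(t)=\int e^{-\kappa t}d\alpha(\kappa)$ all rates are at least $k\lambda$, so $z=-\lambda$ is a simple pole. Thus $C=fe^{-\lambda t}+D(t)$, where $D$ is a positive superposition of faster exponentials. The position and residue of the pole give

$$1-\lambda=\int\frac{\lambda\,d\alpha}{\kappa-\lambda}=\lambda\int_0^\infty e^{\lambda t}m\,dt,\qquad \frac1f-1=\int\frac{\lambda^2d\alpha}{(\kappa-\lambda)^2}\le\frac1{k-1}.$$

The second relation gives $f\ge q_c$. In the first we use $C^k\ge f^ke^{-k\lambda t}+kf^{k-1}e^{-(k-1)\lambda t}D$ and obtain

$$\lambda\lesssim\epsilon,\qquad 0\le f-q_c\lesssim\epsilon,\qquad \lambda\int_0^\infty D\,dt\lesssim\epsilon .\tag{5}$$

Hence $D+t|\dot D|\lesssim\epsilon/(\lambda t)$, $\lambda\tau\to1$, and $C(x\tau)\to q_ce^{-x}$ for $x>0$. Moreover

$$C(a+b)\le e^{-\lambda a}C(b)\le C(a)C(b)/q_c.\tag{6}$$

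**The slope of the correlation.** Put $g=C-q_c$, $\rho(t)=tR(t)$, $\omega=\sqrt\epsilon+|g|$ and $\omega_+=\sqrt\epsilon+\max(g,0)$. We claim that

$$\rho(t)\asymp\omega(t)\qquad(1\le t\le X\tau).\tag{7}$$

We first show that $\bar\rho(t)=t^{-1}\int_0^t\rho=t^{-1}\int_0^t[g(u)-g(t)]du$ satisfies $\bar\rho\lesssim\omega$. For $\lambda t\ge\sqrt\epsilon$ this follows from (5).

For shorter times, let $[\cdot]_z$ be the time average with density $ze^{-zu}$. Equation (4) reads $z+[m]_z=[C]_z/(1-[C]_z)$. If $[C]_z$ is near $q_c$, convexity gives $[m]_z-v[C]_z^k\gtrsim[g^2]_z-[g]_z^2$. On the other hand, $y/(1-y)-vy^k\lesssim\epsilon+(y-q_c)^2$ for $y$ near $q_c$. Therefore

$$[g^2]_z\le K(\epsilon+[g]_z^2)$$

for a constant $K$. The same inequality is trivial when $[C]_z$ is not near $q_c$. Take $z=\delta/t$ with $\delta=1/(4K)$. From $C\ge q_ce^{-\lambda u}$ and the Schwarz inequality,

$$-\sqrt\epsilon/\delta\le[g]_z\le|g(t)|+\sqrt{\delta[g^2]_z}.$$

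Together these give $[g^2]_z\lesssim\omega(t)^2$, hence $\bar\rho\lesssim\omega$. Since $R$ decreases, $\rho\le2\bar\rho$, which proves the upper bound in (7).

For the lower bound we write (4) as

$$C\,[1-vC^{k-1}(1-C)]=R(t)+\int_0^t[m(t-u)-m(t)]R(u)\,du .$$

The left side is $\gtrsim\omega(t)^2$. The integral is at most $M(0)\iint R(u)R(u')$ over $u,u'<t<u+u'$, which is at most $2M(0)R(t/2)\,t\bar\rho(t)$. For $t\geq1$ the term $R(t)$ obeys the same bound up to a constant. So $\omega(t)\lesssim\rho(t/2)$, and (7) follows because $\omega(t/2)\le\omega(t)+\rho(t/2)$.

By (7), on a block of times $(3L/4,L]$ the function $\omega$ changes by a bounded factor, while $C$ drops by an amount of order $\omega$. Summing over successive blocks between $1$ and $t\le X\tau$ gives, for $i=1,2$,

$$\sum_L\omega(L)^{-i}\lesssim\int_{C(t)}^1\frac{dy}{(\sqrt\epsilon+|y-q_c|)^{i+1}}\lesssim\omega_+(t)^{-i}.\tag{8}$$

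Also, $\omega_+(L)$ decreases as a power of $L$ until it is of order $\sqrt\epsilon$. Finally $D\lesssim\omega_+$: use $D\le g+\lambda t$ for $\lambda t\le\sqrt\epsilon$, and (5) afterwards.

**Nested intervals.** We regard a function of two times $t\ge s$ as a function of the interval $I=[s,t]$, of length $\ell=t-s$. Define

$$(\mathcal R\phi)(t,s)=\iint_{s<r<u<t}R(t-u)R(r-s)\phi(u,r),\qquad \mathcal K\phi=\mathcal R(M\phi),\qquad\mathcal G=\sum_{i\ge0}\mathcal K^i,$$

where $M$ is evaluated at the length of the interval. The ladder sum $(\mathcal G\phi)(t,0)$ is the integral of $\phi$ against a positive measure $\mathcal G_t$ on the subintervals of $[0,t]$. We call its total mass $w(t)$. We call $n(a,b)$ the mass that $\mathcal G_{a+b}$ gives to intervals containing the point $b$.

Linearizing (4) gives $\delta C=R*R*\delta m$, so

$$\chi_T=2\,\mathcal G[R*R*m].\tag{9}$$

Differentiating (4) in time gives $\dot R+(1+v)R=(MR)*R$. Restarting this equation at a time $z\in[s,t]$, we get

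$$R(t-s)=R(t-z)R(z-s)+\mathcal K[R\,1_{z\in I}](t,s).\tag{10}$$

Integration over $z$ gives $\rho=\mathcal G[R*R]$.

Identity (10) defines a Markov chain on the intervals containing $z$ (a Doob transform). The chain jumps from $I$ to $I'$ with probability $\mathcal K(I,dI')R(\ell')/R(\ell)$, and otherwise stops. On these intervals, $\mathcal G_t$ is the mean occupation measure of the chain multiplied by $R(t)/R(\ell)$.

Let $z$ cut $I$ into pieces $a\ge b$, with $\ell\le X\tau$. If $b\le1$, the chain stops with probability at least $R(1)$. If $b>1$, it jumps to a length below $3\ell/4$ with probability at least

$$M(\ell)\,\tfrac a2R(a)\,(1-C(1))\gtrsim\rho(\ell).$$

The mean number of visits to a block $(3L/4,L]$ is therefore $\lesssim1/\omega(L)$, and the mean number with $\ell\le2$ is bounded. Choose $X$ so large that $M\le1/2$ beyond $X\tau$; longer intervals then have total mass at most 2. Since $R(t)/R(\ell)\le1$, (8) gives for all times

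$$n(a,b)\lesssim1/\omega_+(a+b)\le\epsilon^{-1/2}.\tag{11}$$

If we keep the factor $R(t)/R(\ell)$ and integrate over $z$, we find that a block has $\mathcal G_t$-mass $\lesssim\rho(t)/\omega(L)^2$. Lengths $\ell\le2$ have mass $\lesssim1_{t\le2}+\rho(t)$, because $\mathcal K1_{\ell\le2}\lesssim R*R$. Thus, for $t\le X\tau$,

$$w(t)\lesssim\frac{\omega(t)}{\omega_+(t)^2}\lesssim\frac{x+\sqrt\epsilon}{\epsilon},\qquad \mathcal G_t[\omega]\lesssim\epsilon^{-1/2}.\tag{12}$$

For a lower bound, we differentiate the Laplace transform of (4) and obtain $tC=C*C+R*R*(tm)$. Since $MC=km$, this says $(1-\mathcal K)(tC)=k(C*C-q_ctC)$. By (5) the right side is $\lesssim\epsilon/\lambda$. Hence

$$w(t)\gtrsim xe^{-x}/\epsilon\qquad(t\le X\tau).\tag{13}$$

## 3. A dynamical approach to the fluctuations

**The Gaussian theory.** Consider a time window $[0,t_f]$. Let $\hat S$ be the response field and put $\check S=\hat S-\dot S$. Time reversal exchanges $\hat S$ and $\check S$ [12]; we call the image of a quantity its mirror. For $t\ge s$ define

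$$V(t,s)=S_t\cdot\check S_s/N,\qquad\bar V(t,s)=\hat S_t\cdot S_s/N,\qquad Y(t,s)=\hat S_t\cdot\check S_s/N .$$

The mean of $V$ is the violation $R-\partial_sC$ of the fluctuation–dissipation theorem, and $\bar V$ is the mirror of $V$.

Above $T_c$ the saddle point is diagonal in replicas, and different replicas do not mix at Gaussian order. We may therefore use the annealed average. Write $-\beta H=J\cdot U(S)$ with standard Gaussian couplings $J$. Their average produces $\frac12|U(S_0)+\int\hat S\cdot\nabla U|^2$ in the exponent. Using

$$U(S_0)+\int_0^t\hat S\cdot\nabla U=U(S_t)+\int_0^t\check S\cdot\nabla U,$$

we obtain the weight

$$\exp\Big\{\int\hat S\cdot\check S\,dt+N\iint_{s<t}\big[vq^kY+kvq^{k-1}V\bar V\big]\Big\}.\tag{14}$$

The spherical constraint fixes $q(t,t)$, and integration over its multiplier fixes $\bar V(t,t)$.

At the saddle point $q=C$ and $V=\bar V=Y=0$. The single spin propagators are

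$$\langle S_tS_s\rangle_0=C(|t-s|),\qquad\langle S_t\hat S_s\rangle_0=\langle\check S_tS_s\rangle_0=R(t-s),\qquad\langle\hat S\hat S\rangle_0=\langle\check S\check S\rangle_0=0,$$

with $R=0$ at negative times.

From now on $q,V,\bar V,Y,h$ denote fluctuations, and $\langle AB\rangle$ is the limit of $N{\rm Cov}(A,B)$. The bare covariance $\langle AB\rangle_0$ of two bilinears is given by Wick's rule. The quadratic interaction is $\iint M\,(qY+V\bar V)$. Since $\partial_tq(t,t)=2[\bar V(t,t)-V(t,t)]$, the constraints are equivalent to $V(t,t)=\bar V(t,t)=Q=0$, where

$$Q=q(0,0)+2\int_0^{t_f}\bar V(u,u)du=q(t_f,t_f)+2\int_0^{t_f}V(u,u)du .$$

We will use the mirror pairs

$$\Theta(t,u)=\int_0^um(t-r)V(t,r)dr,\qquad\bar\Theta(s,u)=\int_u^{t_f}m(r-s)\bar V(r,s)dr,$$

$$\Lambda(t,s)=\int_s^tV(t,r)dr,\qquad\bar\Lambda(t,s)=\int_s^t\bar V(r,s)dr.$$

The same integration over $J$ gives

$$h_t=\Theta(t,t)+\bar\Theta(t,t)+h^0_t,\tag{15}$$

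where $h^0$ is an independent Gaussian process of covariance $\frac vpC^p$.

By causality, the bare covariances of $Y$ with $Y,V,\bar V,Q$ vanish, as do $\langle VV\rangle_0$ and $\langle\bar V\bar V\rangle_0$. The remaining covariances that we need are

$$\langle q(t,s)Y(u,r)\rangle_0=R(t-u)R(r-s),$$

$$\langle V(t,s)\bar V(u,r)\rangle_0=R(t-u)R(s-r)-C(t-r)\dot R(s-u).$$

The vertex $MqY$ therefore only attaches a ladder $\mathcal G$ to each external $q$. Let $\langle\cdot\rangle_*$ denote the theory without this vertex. Then *the covariances of $(1-\mathcal K)q,V,\bar V$ in the full theory equal those of $q,V,\bar V$ in the starred theory.*

**Eliminating the constraints.** For bilinears $A,B$, the starred Dyson equation is

$$\langle AB\rangle_*=\langle AB\rangle_0-\langle AQ\rangle_0\mu_Q+\Big\{\iint M\langle A\bar V\rangle_0\langle VB\rangle_*-\int\langle A\bar V(u,u)\rangle_0\,\mu_u\,du+\text{mirror}\Big\},$$

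where the multipliers $\mu$ are fixed by the constraints. The two forms of $Q$ show that $\langle QV\rangle_0=\langle Q\bar V\rangle_0=0$ and $\langle QQ\rangle_0=2$. Taking $A=Q$ gives $\mu_Q=\frac12\langle QB\rangle_0$.

To find $\mu_t$, let $\zeta_t=S_t-\check S_t-\int_0^tm(t-r)\check S_rdr$. By (4), $\langle\zeta_t\hat S_u\rangle_0=\delta(t-u)$ and $\langle\zeta_tS_r\rangle_0=C(r-t)1_{r>t}$. Consider

$$Z_t=-V(t,t)-\Theta(t,t)-2\int_0^tV(u,u)du=\frac{S_t\cdot\zeta_t}N-q(0,0)-2\int_0^t\bar V(u,u)du .$$

The first form has zero bare covariance with $V$ and $Q$. The second gives $\langle Z_t\bar V(u,r)\rangle_0=\delta(t-u)C(t-r)$. Taking $A=Z_t$ and using $MC=km$, we get $\mu_t=p\langle\Theta(t,t)B\rangle_*+\langle Z_tB\rangle_0$. Therefore

$$\langle(A-A^\sharp)B\rangle_*=\langle A^\flat B\rangle_0,\tag{16}$$

where

$$A^\sharp=\iint M\langle A\bar V\rangle_0V-p\int\langle A\bar V(u,u)\rangle_0\Theta(u,u)du+\text{mirror},$$

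$$A^\flat=A-\tfrac12\langle AQ\rangle_0Q-\Big\{\int\langle A\bar V(u,u)\rangle_0Z_u\,du+\text{mirror}\Big\}.$$

For $A=V$ this equation is causal. It gives $\langle VV\rangle=\langle\bar V\bar V\rangle=0$, and $\langle V(t,s)\bar V(u,r)\rangle=0$ for $u>t$.

As a check, at $v=0$ equation (16) gives $\chi_4=1-(1+2t)e^{-2t}$. This is the exact value for Brownian motion on the sphere.

**The source of the ladder.** Equation (16) simplifies for the combination

$$E(t,s)=q-\Lambda-\bar\Lambda-q(t,t)+2\int_s^t\bar V(u,u)du .$$

It is its own mirror, and its last two terms vanish under the constraints. Since $q-\Lambda-q(t,t)=-S_t\cdot\int_s^t\hat S/N$, we have

$$\langle E\,\bar V(u,r)\rangle_0=-R(t-u)\,[1-C(r-s)]\,1_{r>s}.$$

Hence $E^\sharp=\mathcal R\big[p\Theta(u,u)-\int_r^uM(u-r')V(u,r')dr'\big]+\text{mirror}$.

Define $\mathcal E=(1-\mathcal K)(q-\Lambda-\bar\Lambda)$ in the full theory. In the starred theory it corresponds to $E+\mathcal K(\Lambda+\bar\Lambda)$. We arrive at

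$$q=\Lambda+\bar\Lambda+\mathcal G\mathcal E,\qquad\mathcal E=(E-E^\sharp)+\mathcal R(\sigma+\bar\sigma),\tag{17}$$

where $\bar\sigma$ is the mirror of

$$\sigma(u,r)=p\,\Theta(u,u)-\int_0^{u-r}\Lambda(u,u-\ell)\,|dM(\ell)| .\tag{18}$$

Call a bilinear *bounded* if it is a superposition, with bounded total weight, of products of two factors of the form $S_a$ or $\int_a^b\hat S$. This class is mirror symmetric. It contains $q,\Lambda,\Theta,\sigma,q^\sharp$ and the starred form of $\mathcal E$.

For $B$ in this class, $C\le1$ and $\int R=1$ give bounds on $\int|\langle\bar V(u,u)B\rangle_0|du$, $\langle Z_tB\rangle_0$, $\langle QB\rangle_0$ and their mirrors. Therefore, uniformly in all times,

$$|\langle E^\flat B\rangle_0|+|\langle q^\flat B\rangle_0|\lesssim1 .\tag{19}$$

**A bound from reversibility.** It remains to control $\langle\Theta\bar\Theta\rangle$. Let $\nu(\ell)^2=\sup_{a\le\ell}n(a,a)$, so that $1\le\nu\lesssim\omega_+^{-1/2}$ by (11). For $\ell=t-u$ and $\ell'=u'-s$ we claim

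$$|\langle\Theta(t,u)\bar\Theta(s,u')\rangle|\lesssim m(\ell)\nu(\ell)\;m(\ell')\nu(\ell').\tag{20}$$

Suppose first that $u\le u'$. Only $\langle V(t,r)\bar V(t',s)\rangle$ with $r<t'$ enters. For these times the constraint terms in (16) vanish by causality. Iteration gives a positive ladder with terms

$$\int R(t-t_1)\cdots R(t_j-t')\;R(r-s_1)\cdots R(s_j-s)\prod_iM(t_i-s_i),$$

in which both sequences $t_i$ and $s_i$ decrease. Because $\ln M$ is convex, pairing $t_i$ with $s_{j+1-i}$ instead can only increase the product. This new pairing is exactly the kernel of $\mathcal K^j\mathcal R$ from $[s,t]$ to $[r,t']$.

The covariance in (20) thus vanishes unless $s\le u\le u'\le t$. In that case it is at most $m(\ell)m(\ell')\,n(t-u,u-s)$ with $u$ replaced in $n$ by any point of $[u,u']$. The kernel $n(a,b)$ is positive semidefinite: its series is built from products and convolutions of the positive semidefinite kernel $M(a+b)$. So $n(a,b)^2\le n(a,a)n(b,b)$, and (20) follows.

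Now suppose that $u\ge u'$. Let $P_t$ be the Langevin semigroup, a self-adjoint contraction in the Gibbs measure, and let $F=P_{t-r}S$. In correlations with times before $r$, the field $V(t,r)$ can be replaced by its conditional mean. This is the real observable $N^{-1}\nabla^*F(S_r)$, where $\nabla^*$ is the adjoint of the gradient on the sphere. Hence

$$\mathcal O(t,u)=h_t-\int_u^tm(t-r)V(t,r)dr$$

has a real conditional mean $o_\ell(S_u)$. By reversibility, the conditional mean of its mirror is given by the same function. The Markov property and (15) then give

$$\langle\Theta(t,u)\bar\Theta(s,u')\rangle+\tfrac vpC(t-s)^p=\lim_N N\,{\rm Cov}(o_\ell,P_{u-u'}o_{\ell'}).$$

The case $u=u'$, already treated, together with (6) bounds $N{\rm Var}\,o_\ell$ by a constant times $m(\ell)^2\nu(\ell)^2$. The Schwarz inequality and (6) complete the proof of (20).

The same representation gives a decay estimate of the type found by Cugliandolo, Dean and Kurchan [13]. The spectral theorem gives $\|\nabla P_db\|^2\le{\rm Var}(b)/(2ed)$, and $|F|^2\le N$. So, if the field $V$ comes a time $d$ after $h$ or $\bar V$,

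$$|\langle Vh\rangle|\lesssim d^{-1/2},\qquad|\langle V\bar V\rangle|\lesssim d^{-1}.\tag{21}$$

Assign to a combination $\int\Theta(t,t-\ell)\,d\alpha(\ell)$ the *size* $\int m\nu\,|d\alpha|$. By (20), its covariance with a mirror combination is $\lesssim$ the product of the two sizes.

Now use $V(t,r)=\partial_r\Theta(t,r)/m(t-r)$ and integrate by parts. For $\ell\le X\tau$, $\Lambda$ has size $\lesssim\nu(\ell)$, and $\sigma$ has size $\lesssim j(\ell)$, where

$$j(\ell)=1+\int_0^\ell\nu R\,dt\lesssim1+\epsilon^{-1/4}\omega(\ell).$$

With (16), (17) and (19) we conclude that

$$|\langle\mathcal E(I)\mathcal E(I')\rangle|\lesssim j(\ell)j(\ell'),\qquad|\langle\mathcal E\Lambda\rangle|+|\langle\mathcal E\bar\Lambda\rangle|\lesssim j\,\epsilon^{-1/4},\qquad|\langle\Lambda\bar\Lambda\rangle|\lesssim\epsilon^{-1/2}.\tag{22}$$

## 4. The energy in the alpha regime

We now derive (3). Let $c(u,\ell)=\langle\mathcal O(u,u-\ell)h_0\rangle$. By (15), $c(u,0)=c(u)$ and $c(u,u)=\frac vpC(u)^p$. By (20) and (21),

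$$|c(u,\ell)|\lesssim\nu(\ell),\qquad|c(u,\ell)-c(u)|\lesssim\ell/\sqrt{u-\ell}.\tag{23}$$

Apply (16) to $A=q(t,t)$, which vanishes, and $B=\bar\Theta(0,0)$. Here $\langle A\bar V(u,r)\rangle_0=2R(t-u)C(t-r)$. With $y(\ell)=C(t-u+\ell)/C(\ell)$, the result is

$$C(t)\,(R*m)(t)=\int_0^tR(t-u)\Big[pC(t-u)c(u)+k\int_0^uy\,\partial_\ell c(u,\ell)\,d\ell\Big]du .$$

An integration by parts and (4) turn this into the exact identity

$$\frac{C(t)[C(t)-R(t)]}p=\int_0^tR(t-u)\Big\{\Big[pC(t-u)-k\frac{C(t)}{C(u)}\Big]c(u)-k\,\eta\Big\}du,\tag{24}$$

where $\eta=\int_0^u[c(u,\ell)-c(u)]\,dy(\ell)$.

The ratio $R/C$ decreases to $\lambda$, so $0\le dy/d\ell\le R/C-\lambda\le|\dot D|/C$. Also $\nu\lesssim D^{-1/2}$. Thus $\eta$ is bounded for $t\le X\tau$. Splitting its integral at $\ell=L<u$ and using (23) gives

$$|\eta|\lesssim L/\sqrt{u-L}+\sqrt{D(L)} .$$

Since $D(L)\lesssim\omega_+(L)$, the term $\eta$ drops out of (24) when $\epsilon\to0$ and $t\to\infty$.

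In the remaining term we split $R=|\dot D|+f\lambda e^{-\lambda t}$. The first part is concentrated on delays $t-u$ of order one. On such delays $C(t)/C(u)\to1$. Also $c(u)-c(t)\to0$, because $c$ is a positive superposition of exponentials, so that $|\dot c|\lesssim1/t$. This part contributes $c(t)$ times

$$\tfrac p2(1-q_c^2)-k(1-q_c)=\tfrac12q_c(1-q_c).$$

In the second part, the square bracket in (24) tends to $(pq_c-k)e^{-\lambda(t-u)}=-(1-q_c)e^{-\lambda(t-u)}$. Therefore

$$\frac{q_c}{p(1-q_c)}\,e^{-2x}=\frac{c(x\tau)}2-\int_0^xe^{-2(x-x')}c(x'\tau)\,dx'+o(1).\tag{25}$$

Without the error term, this Volterra equation is solved by the constant $2q_c/[p(1-q_c)]=\Delta c$. Since $c$ is bounded, times $x'\tau\ll\tau$ contribute negligibly to the integral. Gronwall's inequality then gives (3).

## 5. The peak of the susceptibility

Let $t\le X\tau$. By (12), $\mathcal G_t[j]\lesssim1/\epsilon$. Equations (17) and (22) therefore give

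$$\chi_4(t)=\iint\mathcal G_t(dI)\,\mathcal G_t(dI')\,\langle\mathcal E(I)\mathcal E(I')\rangle+O(\epsilon^{-5/4}).\tag{26}$$

**Which intervals matter.** Call an interval *typical* if $\omega(\ell)\le\epsilon^{1/3}$. By (12), the other intervals contribute $\lesssim\epsilon^{-1/3}\mathcal G_t[\omega]\lesssim\epsilon^{-5/6}$ to $\mathcal G_t[j]$, and can be neglected.

For typical intervals $j\lesssim1$. Moreover, uniformly as $\epsilon\to0$, we have $\ell\to\infty$ and $C(\ell/3),C(\ell)\to q_c$. Hence $\mathcal R1\to k^{-2}$ and $R*R*m\to(k-1)k^{-2}$, and (9) gives

$$\chi_T=2(k-1)k^{-2}\,w+o(1/\epsilon).\tag{27}$$

Fix $d$. If two typical intervals are at distance less than $d$, one of them contains either the left end of the other or that point shifted back by $d$. By (11), such pairs have mass $\lesssim w\,\epsilon^{-1/2}\lesssim\epsilon^{-3/2}$. Only typical intervals separated by at least $d$ remain in (26).

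**Separated intervals.** Correlating $\mathcal E(t,s)$ with a quantity supported before $s$ amounts to perturbing the initial condition at time $s$. Such a perturbation leaves $\bar V=0$ at later times.

The response equation [10] does not involve earlier times, and its spherical multiplier is $1+ph_t$ by homogeneity of $H$. Written for the full quantities and for $\Phi(t,s)=1-\int_s^tR(t,u)du$, it reads

$$\partial_t\Phi+\Phi+\int_s^t\tilde m(t,u)\,\partial_u\Phi(u,s)\,du=0,\qquad\tilde m(t,u)=ph_t-\int_u^tkvq(t,r)^{k-1}R(t,r)dr .$$

Its linearization is $\delta\Phi=\mathcal R\,\delta\tilde m$, with $\delta\Phi=q-\Lambda$ and $\delta\tilde m=M(q-\Lambda)+\sigma^h$. Here $\sigma^h$ is (18) with $\Theta(u,u)$ replaced by $h_u$. In correlations with the past we may thus replace $\mathcal E$ by $\mathcal R\sigma^h$. Using this fact and then its mirror, we get, for $I'$ before $I$,

$$\langle\mathcal E(I)\mathcal E(I')\rangle=\langle\mathcal R\sigma^h(I)\;\mathcal R\bar\sigma^h(I')\rangle .$$

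Cut the integral in (18) at $\ell=L$. For typical intervals, the discarded part has size $\lesssim\omega_+(L)^{1/2}+\epsilon^{1/12}$. By (21), the retained part contributes $\lesssim Ld^{-1/2}+L^2d^{-1}$ to the covariance. What is left is $p^2\langle hh\rangle$ at time differences between $d$ and $X\tau$, to which (3) applies.

Letting $\epsilon\to0$, then $d\to\infty$, then $L\to\infty$, we obtain

$$\chi_4=p^2\Delta c\;k^{-4}w^2+o(\epsilon^{-2}).$$

Now use (27) and $p^2\Delta c/[4(p-2)^2]=1/\Delta c$. This proves (1) for $t\le X\tau$.

**The shape.** Let $W_\epsilon(x)=\epsilon\chi_T(x\tau)$. It satisfies $W_\epsilon=O(\epsilon)+R*R*(MW_\epsilon)$, and $0\le W_\epsilon\lesssim x+\sqrt\epsilon$ by (12). By (5), in the variable $x$,

$$R\,dt\to k^{-1}\delta(x)\,dx+q_ce^{-x}dx,\qquad M\to k^2e^{-(k-1)x}.$$

The terms that contain a convolution with the exponential part of $R$ are equicontinuous. The remaining term multiplies the limiting oscillation of $W_\epsilon$ near a point $x>0$ by at most $e^{-(k-1)x}<1$, so that oscillation vanishes. Hence every sequence of $W_\epsilon$ has a subsequence converging uniformly on $[0,X]$.

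The limit of $R$ has Laplace transform $(k+z)/[k(1+z)]$. Any limit $W$ therefore solves

$$(1+\partial_x)^2W=(k+\partial_x)^2\big(e^{-(k-1)x}W\big).$$

This is equivalent to $(e^xW)''=0$ for $x>0$. Since $W\lesssim x$, we get $W\propto xe^{-x}$.

Differentiating $C(\tau)=q_c/e$ with respect to $T$ gives $W_\epsilon(1)=(1+\epsilon)\gamma\rho(\tau)$, and $\rho(\tau)\to q_c/e$. Thus

$$\epsilon\chi_T=\gamma\,q_c\,xe^{-x}+o(1).\tag{28}$$

By (12), (13) and (27), $\gamma\asymp1$. Inserting (28) in (1) gives (2) for $t\le X\tau$.

**Long times.** The combination $q^\sharp$ is an average, with weights $R$, of terms

$$\int M(\ell)\,C(|a+\ell|)\,V(u,u-\ell)\,d\ell-pC(|a|)\Theta(u,u)$$

and their mirrors, for various $a$. Because $m/C^2$ is bounded, integration by parts shows that these terms have size $\lesssim\epsilon^{-1/4}$ at all times. By (16) and (19), the real variable $(1-\mathcal K)q$ then satisfies $\langle[(1-\mathcal K)q]^2\rangle\lesssim\epsilon^{-1/2}$. The triangle inequality gives

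$$\sqrt{\chi_4}\le O(\epsilon^{-1/4})+R*R*(M\sqrt{\chi_4}).$$

The function $\epsilon\sqrt{\chi_4}$ is bounded up to the time at which $M=1/2$, so this inequality bounds it at all times. Using the inequality once more,

$$\epsilon\sqrt{\chi_4}\lesssim\epsilon^{3/4}+R*R*M\lesssim\epsilon^{3/4}+C(t/3).$$

The same argument applies to $\epsilon\chi_T$. Both quantities are therefore small for large $x$, and (1) and (2) hold uniformly in $t$.

**Sources of the fluctuations.** By reversibility, the variance of the isoconfigurational mean of $q(t,0)$ is $\langle q(2t,t)\,q(t,0)\rangle$. This is given by (26) with $I\subset[t,2t]$ and $I'\subset[0,t]$, and the same estimates give $\chi_T^2/\Delta c+o(\epsilon^{-2})$. The isoconfigurational variance is the difference between $\chi_4$ and this quantity, so it is $o(\epsilon^{-2})$.

Finally, the response studied in [1] is $\chi_{FP}=\beta\langle q(t,0)\bar\Lambda(t,0)\rangle$. By (17) and (22) it is $O(\epsilon^{-5/4})$ for $t\le X\tau$, in agreement with the law $\epsilon^{-1}$ of [2]. It is negligible compared with $\chi_4$ at the peak.

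## 6. Conclusions

We have obtained the leading term of the four point susceptibility of the spherical $p$-spin model through the whole alpha relaxation. The peak lies at $t\simeq\tau$ and grows as $(T-T_c)^{-2}$. This replaces the exponents $1/2$ of [1] and $1$ of [2,5], and establishes the exponent assumed in [6]. If one inserts the standard Mode Coupling value $\gamma\simeq1.765$ [14], which we have not rederived, the height for $p=3$ is $\frac38\gamma^2e^{-2}\epsilon^{-2}\simeq0.158\,\epsilon^{-2}$.

Equation (3) explains why the result has the form proposed in [3,4] for energy conserving dynamics. The relaxation time of the energy, divided by $\tau$, diverges at $T_c$. On the alpha scale the slow part of the energy therefore acts as a conserved variable of variance $\Delta c/N$, and the random temperature of [6] persists until the spins have decorrelated.

We have not determined how fast this second time scale diverges, nor the exact order of the isoconfigurational variance. Equations (5) and (24) use the homogeneity of the Hamiltonian, so the amplitude and shape in (2) are not claimed for mixed models or for liquids.
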